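\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}

\title[A short proof of stability for the TT model]{A short proof of global existence and asymptotic stability for the Toner--Tu model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Choi, Kang, and Lee that the ordered steady states of the Toner--Tu (TT) model are stable in $H^m(\R^d)$, $d=2,3$, $m\ge3$, and attract nearby solutions at a polynomial rate. One differential inequality, valid in homogeneous Sobolev norms of both positive and negative order, yields global existence and decay together. Its nonlinear terms are controlled by an elementary Cauchy--Schwarz estimate in frequency. The argument needs smallness only in $H^2$, and it gives the decay rate of the heat equation up to the highest derivative. The variant of the model for actin filaments is treated in the same way.
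\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bird flocks, bacterial suspensions, and motor-driven filaments are examples of active matter: their constituents propel themselves, and local alignment can set the whole population moving in one direction \cite{Mar}. Vicsek et al.\ \cite{Vic} exhibited this transition in a particle system, and Toner and Tu \cite{TT95,TT98} proposed hydrodynamic equations for it.

We consider the deterministic TT model in the ordered phase, normalized as in \cite{CKL}:
\begin{equation}\label{TT}
\begin{split}
&v_t+v\cdot\nabla v=\alpha v-\beta|v|^2v+\nabla\dv v+\Delta v-\nabla\rho+(v\cdot\nabla)^2v,\\
&\rho_t+\dv(\rho v)=0.
\end{split}
\end{equation}
The density $\rho$ and the velocity $v$ are defined on $\R^d$ with $d\in\{2,3\}$, the constants $\alpha,\beta$ are positive, and $(v\cdot\nabla)^2v=v\cdot\nabla(v\cdot\nabla v)$. An ordered steady state is a constant pair $(\rho_*,v_*)$ with $\rho_*>0$ and $|v_*|^2=\alpha/\beta$. We fix one and measure the distance to it by
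\[
U=(u,\eta):=\Big(v-v_*,\ \frac{\rho-\rho_*}{\gamma}\Big),\qquad \gamma:=\sqrt{\rho_*},\qquad U_0:=U|_{t=0}.
\]
Our purpose is to give a short proof of the main theorem of Choi, Kang, and Lee \cite[Theorem 1.1]{CKL}, in the following quantitative form.

\begin{theorem}\label{main}
Let $m\ge3$ be an integer and $0\le s<d/2$. There exist $\e_0,C>0$ such that, if $U_0\in\dot H^{-s}\cap H^m$ and $\|U_0\|_{H^2}\le\e_0$, then \eqref{TT} has a unique solution with $U\in C([0,\infty);H^m)$. For all $t\ge0$ it satisfies $\|U(t)\|_{H^m}\le C\|U_0\|_{H^m}$ and
\begin{equation}\label{decay}
\|U(t)\|_{\dot H^l}\le C(1+t)^{-\frac{l+s}2}\|U_0\|_{\dot H^{-s}\cap H^m},\qquad -s\le l\le m.
\end{equation}
\end{theorem}

A related system was introduced in \cite{Gow} for actin filaments. Its normalized form is called the parabolic-parabolic Toner--Tu (PPTT) model in \cite{CKL}:
\begin{equation}\label{PPTT}
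\begin{split}
&v_t+v\cdot\nabla v=\alpha v-\beta|v|^2v+\nabla\dv v+\Delta v-\nabla\rho,\\
&\rho_t+\dv(\rho v)=\Delta\rho.
\end{split}
\end{equation}
The same method gives the second result of that paper, \cite[Theorem 1.2]{CKL}.

\begin{theorem}\label{mainP}
Theorem \ref{main} holds for \eqref{PPTT}, with the smallness condition weakened to $\|U_0\|_{\dot H^{d/2-1}}\le\e_0$.
\end{theorem}

\begin{remark}
The case $s=0$ is the $H^m$ stability statement and involves no negative norm. The results of \cite{CKL} assume smallness in $H^3$ for \eqref{TT} and in $H^{d-2}$ for \eqref{PPTT}. For decay they also require that the negative norm be small and that $s$ be at least a threshold depending on $d$ and $m$. For \eqref{TT} they give the rate in \eqref{decay} when $l\le m-1$. The dissipation estimates of \cite{CKL} are recovered in Theorems \ref{exP} and \ref{exT} and Remark \ref{one}. Remark \ref{unif} shows that decay holds with $\e_0$ independent of $s$.
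\end{remark}

The analytical literature on these models is small. The incompressible TT model is studied in \cite{Gib,BCK}. Adachi, Chikami, Ikeda, and Taniguchi \cite{ACIT} recently obtained stability and asymptotic profiles for the Malthusian model, a semilinear parabolic system with no density. For \eqref{TT} and \eqref{PPTT}, the only earlier proof we know is that of \cite{CKL}.

The main obstacle is that the reaction term damps only the component $\bar u:=v_*\cdot u$, while it produces quadratic terms, such as $\bar uu$, that contain no derivative. In \cite{CKL} the nonlinear terms are all absorbed by the dissipation. This takes a list of interpolation inequalities and five energy lemmas for \eqref{TT}, and the term $\bar uu$ is the source of the threshold on $s$. We do not try to absorb such terms. For each $\sigma\in[-s,m]$ we define an energy $E_\sigma\approx\|U\|_{\dot H^\sigma}^2$ with dissipation $D_\sigma$, and show that
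\begin{equation}\label{master}
E_\sigma'+cD_\sigma\le C(D_0+D_2)E_\sigma
\end{equation}
as long as $\|U\|_{H^2}$ is small. The cases $\sigma=0,2$ keep $U$ small and make $D_0+D_2$ integrable in time. Gr\"onwall's lemma then handles every other $\sigma$ at once. The proof of \eqref{master} is the same for all $\sigma$.

The individual tools are known. Using a low-order dissipation as a Gr\"onwall factor is classical for the Navier--Stokes equations, and Lemma \ref{tri} is an elementary form of the paraproduct and commutator estimates; see \cite[Chapters 2 and 5]{BCD}. The cross term in $E_\sigma$ is a compensating function in the sense of Kawashima \cite{Kaw,SK}, and a version of it is used in \cite{CKL}. The separate treatment of low and high density frequencies follows Danchin \cite{Dan}. Negative Sobolev norms are used as by Guo and Wang \cite{GW}, and the last step is Schonbek's Fourier splitting \cite{Sch}. For the compressible Navier--Stokes equations, decay without smallness of the negative norm is proved in \cite{XX}, and the rate for the highest derivative in \cite{GLY}. Our contribution is the reduction of the whole problem to \eqref{master}.

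\subsubsection*{Notations}
We put $\kappa:=d/2-1$ and $\Lambda:=(-\Delta)^{1/2}$. The norm and inner product of $\dot H^\sigma$ are written $\|\cdot\|_\sigma$ and $\la\cdot,\cdot\ra_\sigma$, and $\|f\|_{H^k}^2:=\sum_{j=0}^k\|f\|_j^2$. The Fourier transform is unitary. The constants $c,C>0$, and those implicit in $\ls$ and $\approx$, depend only on $d,m,s,\alpha,\beta,\rho_*$ unless we say otherwise.

\subsubsection*{Outline of the paper}
Section \ref{sec2} contains the product estimates and reduces the problem to a priori bounds. We prove Theorem \ref{mainP}, the easier case, in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

\subsection{Trilinear inequalities}

\begin{lemma}\label{tri}
Let $\sigma>-d/2$. For real functions $f,g,h$ and a real vector field $u$, all in $L^2$ and with bounded Fourier support, the following hold whenever the norms on the right are finite:
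\begin{itemize}
\item[(i)] $\|fg\|_\sigma\ls\|f\|_\kappa\|g\|_{\sigma+1}+\|f\|_{\sigma+1}\|g\|_\kappa$,
\item[(ii)] $\|fg\|_\sigma\ls\|f\|_{H^2}\|g\|_\sigma+\|f\|_{\sigma+1}\|g\|_\kappa$,
\item[(iii)] $|\la fg,h\ra_\sigma|\ls\big(\|f\|_\kappa\|g\|_\sigma+\|f\|_\sigma\|g\|_\kappa\big)\|h\|_{\sigma+1}+\|f\|_{\kappa+1}\|g\|_\sigma\|h\|_\sigma$,
\item[(iv)] $|\la\dv(fu),f\ra_\sigma|\ls\big(\|\nabla u\|_{H^2}\|f\|_\sigma+\|u\|_{\sigma+1}\|f\|_{H^2}\big)\|f\|_\sigma$.
\end{itemize}
The constants depend only on $d$ and $\sigma$, and are locally bounded in $\sigma$.
\end{lemma}

\begin{proof}
We integrate over the set $\xi_1+\xi_2+\xi_3=0$, on which any two of the $\xi_j$ serve as coordinates. Let $\Omega_j$ be the part where $|\xi_j|$ is the smallest of the three lengths. There the other two lengths differ by a factor of at most $2$. We claim that, for real exponents $a,b,c$,
\begin{equation}\label{CS}
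\int_{\Omega_1}|\hat f(\xi_1)\hat g(\xi_2)\hat h(\xi_3)|\ls\|f\|_a\|g\|_b\|h\|_c\qquad\text{if}\quad a+b+c=\frac d2,\quad a<\frac d2.
\end{equation}
Indeed, $|\xi_3|^{-c}\ls|\xi_2|^{-c}$ on $\Omega_1$, so the Cauchy--Schwarz inequality bounds the square of the integral by a multiple of
\[
\iint|\xi_1|^{2a}|\hat f(\xi_1)|^2\,|\xi_3|^{2c}|\hat h(\xi_3)|^2\,d\xi_1d\xi_3\ \cdot\iint_{|\xi_1|\le|\xi_2|}|\xi_1|^{-2a}|\xi_2|^{-2c}|\hat g(\xi_2)|^2\,d\xi_1d\xi_2.
\]
In the second factor the $\xi_1$-integral equals $C|\xi_2|^{d-2a}$, and $d-2a-2c=2b$. This proves \eqref{CS}. At the endpoint $a=d/2$ we have $b=-c$, and Cauchy--Schwarz for fixed $\xi_1$ gives \eqref{CS} with $\|\hat f\|_{L^1}\ls\|f\|_{H^2}$ in place of $\|f\|_a$.

Now $|\la fg,h\ra_\sigma|\ls I_1+I_2+I_3$, where
\[
I_j(f,g,h):=\int_{\Omega_j}|\xi_3|^{2\sigma}|\hat f(\xi_1)\hat g(\xi_2)\hat h(\xi_3)|.
\]
Apply \eqref{CS} to $f,g,\Lambda^{2\sigma}h$ in a suitable order. It gives $I_j\ls\|f\|_a\|g\|_b\|h\|_c$ when $a+b+c=2\sigma+d/2$, provided that $a<d/2$ for $j=1$, $b<d/2$ for $j=2$, and $c<2\sigma+d/2$ for $j=3$. The last condition holds for $c=\sigma$ because $\sigma>-d/2$. We choose $(a,b,c)$ as follows, where a star marks the use of the endpoint case:
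\[
\begin{array}{c|ccc}
 & I_1 & I_2 & I_3\\ \hline
\text{(i)} & (\kappa,\sigma+1,\sigma) & (\sigma+1,\kappa,\sigma) & (\sigma+1,\kappa,\sigma)\\
\text{(ii)} & (d/2,\sigma,\sigma)^* & (\sigma+1,\kappa,\sigma) & (\sigma+1,\kappa,\sigma)\\
\text{(iii)} & (\kappa,\sigma,\sigma+1) & (\sigma,\kappa,\sigma+1) & (d/2,\sigma,\sigma)\\
\text{(iv)} & (d/2,\sigma,\sigma)^* & (\sigma,d/2,\sigma)^* & (d/2,\sigma,\sigma)
\end{array}
\]
The first two rows give (i) and (ii) by duality, and the third gives (iii).

For (iv), put $\phi(\xi):=|\xi|^{2\sigma}\xi$. Up to a constant factor,
\[
\la\dv(fu),f\ra_\sigma=\int\phi(\xi_3)\cdot\hat u(\xi_1)\hat f(\xi_2)\hat f(\xi_3).
\]
On $\Omega_2\cup\Omega_3$ we have $|\phi(\xi_3)|\le2|\xi_1||\xi_3|^{2\sigma}$. The set $\Omega_1$ is symmetric in $\xi_2$ and $\xi_3$, so there we may replace $\phi(\xi_3)$ by
\[
\tfrac12\big(\phi(\xi_3)+\phi(\xi_2)\big)=\tfrac12\big(\phi(\xi_3)-\phi(\xi_3+\xi_1)\big)=O\big(|\xi_1||\xi_3|^{2\sigma}\big).
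\]
This bound follows from the mean value theorem if $|\xi_1|\le|\xi_3|/2$, and from the comparability of all three lengths otherwise. Hence $|\la\dv(fu),f\ra_\sigma|\ls\sum_jI_j(\Lambda u,f,f)$, and the last row gives (iv).
\end{proof}

\subsection{Reformulation}
Since $\alpha v-\beta|v|^2v=-\beta(2\bar u+|u|^2)(v_*+u)$, the TT model becomes
\begin{equation}\label{T}
\begin{split}
&u_t+v_*\cdot\nabla u+\gamma\nabla\eta-\Delta u-\nabla\dv u-(v_*\cdot\nabla)^2u+2\beta\bar uv_*=F+Q,\\
&\eta_t+v_*\cdot\nabla\eta+\gamma\dv u=G,
\end{split}
\end{equation}
and the PPTT model becomes
\begin{equation}\label{P}
\begin{split}
&u_t+v_*\cdot\nabla u+\gamma\nabla\eta-\Delta u-\nabla\dv u+2\beta\bar uv_*=F,\\
&\eta_t+v_*\cdot\nabla\eta+\gamma\dv u-\Delta\eta=G.
\end{split}
\end{equation}
Here
\[
F:=-\beta|u|^2v_*-u\cdot\nabla u-\beta(2\bar u+|u|^2)u,\qquad G:=-\dv(\eta u),\qquad Q:=(v\cdot\nabla)^2u-(v_*\cdot\nabla)^2u.
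\]
The dissipation of a vector field $z$ will be measured by
\[
[z]_\sigma^2:=\|z\|_{\sigma+1}^2+2\beta\|v_*\cdot z\|_\sigma^2.
\]

\begin{lemma}\label{Flem}
Let $-s\le\sigma\le m$, and let $u,z\in\dot H^{-s}$ be real vector fields with bounded Fourier support. If $\|u\|_\kappa\le1$, then
\[
|\la F,z\ra_\sigma|\ls\|u\|_\kappa[u]_\sigma[z]_\sigma+[u]_\kappa\big(\|u\|_\sigma[z]_\sigma+[u]_\sigma\|z\|_\sigma\big).
\]
\end{lemma}

\begin{proof}
Lemma \ref{tri} (i) gives $\||u|^2\|_\tau\ls\|u\|_\kappa[u]_\tau$ for $\tau\in\{\kappa,\sigma\}$. The first term of $F$ meets only the damped component of $z$:
\[
|\la|u|^2v_*,z\ra_\sigma|=|\la|u|^2,v_*\cdot z\ra_\sigma|\ls\|u\|_\kappa[u]_\sigma[z]_\sigma.
\]
The other terms are combinations of products $fg$, where $f$ is a component of $u$ and $g$ is one of $\pa_ju_k$, $\bar u$, $|u|^2$. In each case $\|g\|_\tau\ls[u]_\tau$ for $\tau\in\{\kappa,\sigma\}$, so Lemma \ref{tri} (iii) gives the stated bound.
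\end{proof}

\subsection{Approximation and well-posedness}
We use the standard Friedrichs scheme, which also justifies all later computations. Write either system as $U_t=\mathcal AU+N(U)$, with $\mathcal A$ the linear part. The map $N$ is a polynomial containing only quadratic and cubic terms, and it is bounded on bounded sets from $H^3$ to $L^1\cap H^1\subset\dot H^{-s}$. Let $J_n$ be the Fourier projection onto $\{|\xi|\le n\}$. Then
\begin{equation}\label{Fr}
U^n_t=\mathcal AU^n+J_nN(U^n),\qquad U^n(0)=J_nU_0,
\end{equation}
is an ordinary differential equation in $J_n\dot H^{-s}$ with a locally Lipschitz right-hand side. Its solution exists as long as $\|U^n\|_{-s}$ stays bounded. In the energy estimates we test \eqref{Fr} only against Fourier multipliers of $U^n$, so $J_n$ drops out.

\begin{lemma}\label{limit}
Suppose that the $U^n$ are global and bounded in $L^\infty(0,\infty;H^m)$. Suppose also that $\nabla u^n$, and in the case of \eqref{P} also $\nabla\eta^n$, is bounded in $L^2(0,\infty;H^m)$. Then $U^n\to U$ in $C([0,T];L^2)$ for every $T$, and $U$ is the unique solution in $C([0,\infty);H^m)$ with datum $U_0$.
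\end{lemma}

\begin{proof}
Let $U,\tilde U$ be bounded in $H^3\subset W^{1,\infty}$ and solve the system up to errors $r,\tilde r$. We test the difference of the equations against $V=(w,\zeta):=U-\tilde U$. The terms $\gamma\nabla\zeta$ and $\gamma\dv w$ cancel. The differences of the convection and reaction terms in the velocity equation are pointwise $O(|w|+|\nabla w|)$. The transport terms in the density equation give $\dv(\zeta v)+\dv(\tilde\eta w)$, and for \eqref{T} there is also
\[
(v\cdot\nabla)^2u-(\tilde v\cdot\nabla)^2\tilde u=(v\cdot\nabla)^2w+v\cdot\nabla(w\cdot\nabla\tilde u)+w\cdot\nabla(\tilde v\cdot\nabla\tilde u).
\]
Integrate by parts once in each of these three terms and in $\dv(\zeta v)$, and discard $-\|v\cdot\nabla w\|_0^2$. With $C$ depending on the $H^3$ bounds, we get
\[
\frac12\frac d{dt}\|V\|_0^2+\|\nabla w\|_0^2\le C\|V\|_0\big(\|V\|_0+\|\nabla w\|_0\big)+\|V\|_0\|r-\tilde r\|_0.
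\]
Gr\"onwall's lemma gives uniqueness. It also shows that $(U^n)$ is Cauchy in $C([0,T];L^2)$, since the error in \eqref{Fr} satisfies $\|(1-J_n)N(U^n)\|_0\le n^{-1}\|N(U^n)\|_{H^1}\le C/n$. By interpolation the convergence holds in $C([0,T];H^2)$. The limit therefore solves the system, and it inherits the assumed bounds.

It remains to check continuity in $H^m$. We have $u\in L^2(0,T;H^{m+1})$ and, by the equation, $u_t\in L^2(0,T;H^{m-1})$. Hence $u\in C([0,T];H^m)$ by \cite[Chapter 1, Theorem 3.1]{LM}. The same applies to $\eta$ in \eqref{P}. For \eqref{T} we use the following case of \cite[Theorem 3.19]{BCD}: if $m>1+d/2$, $v-v_*\in L^\infty(0,T;H^m)$, $\eta(0)\in H^m$, and $g\in L^1(0,T;H^m)$, then the solution of $\eta_t+v\cdot\nabla\eta=g$ belongs to $C([0,T];H^m)$. Here $g=-(\gamma+\eta)\dv u\in L^2(0,T;H^m)$.
\end{proof}

From now on we estimate $U^n$, with constants independent of $n$, and omit the index $n$. The resulting bounds pass to the limit by lower semicontinuity.

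\section{Cauchy problem for the parabolic-parabolic Toner--Tu model}\label{sec3}

\subsection{Global existence}

\begin{theorem}\label{exP}
Under the hypotheses of Theorem \ref{mainP}, the system \eqref{P} has a unique solution $U\in C([0,\infty);H^m)$, and
\[
\|U(t)\|_{H^m}^2+\int_0^t\big(\|\nabla U\|_{H^m}^2+\|\bar u\|_{H^m}^2\big)\,d\tau\le C\|U_0\|_{H^m}^2.
\]
\end{theorem}

In this section we set $E_\sigma:=\|U\|_\sigma^2$ and $D_\sigma:=[u]_\sigma^2+\|\eta\|_{\sigma+1}^2$.

\begin{lemma}\label{enP}
There is $\e>0$ such that, whenever $\|U\|_\kappa\le\e$,
\begin{equation}\label{masterP}
E_\sigma'+\tfrac32D_\sigma\le CD_\kappa E_\sigma,\qquad -s\le\sigma\le m.
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{P} against $U$ in $\dot H^\sigma$. Lemma \ref{Flem} and Lemma \ref{tri} (i) give
\[
\tfrac12E_\sigma'+D_\sigma\le\la F,u\ra_\sigma+\la\eta u,\nabla\eta\ra_\sigma\ls\e D_\sigma+\sqrt{D_\kappa E_\sigma D_\sigma}.
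\]
Take $\e$ small and apply Young's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exP}]
Take $\sigma=\kappa$ in \eqref{masterP}. After decreasing $\e$, we have $E_\kappa'+D_\kappa\le0$ whenever $E_\kappa\le\e^2$. For $\e_0<\e\le1$ this condition persists, and $\int_0^tD_\kappa\,d\tau\le1$. Hence $Y_\sigma:=E_\sigma\exp(-C\int_0^tD_\kappa\,d\tau)$ satisfies
\begin{equation}\label{YP}
Y_\sigma\approx\|U\|_\sigma^2,\qquad Y_\sigma'+cD_\sigma\le0,\qquad -s\le\sigma\le m.
\end{equation}
The case $\sigma=-s$ shows that the solutions of \eqref{Fr} are global. Integrating the cases $\sigma=0,\dots,m$ gives the stated estimate, and Lemma \ref{limit} completes the proof.
\end{proof}

\begin{remark}\label{one}
If $\|U_0\|_{H^{d-2}}$ is small, the estimate holds with constant $1$, as in \cite[Theorem 3.1]{CKL}. Indeed, $E_0+E_\kappa$ then stays small by \eqref{YP}, and $D_\kappa E_0\le E_0(D_0+D_1)$. For $k\ge1$, interpolation gives $\|U\|_{\kappa+1}\|U\|_k\le\|U\|_\kappa\|U\|_{k+1}$, and so $D_\kappa E_k\ls E_\kappa(D_k+D_{k-1})$. Summing \eqref{masterP} over $\sigma=0,\dots,m$ now yields
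\[
\frac d{dt}\|U\|_{H^m}^2+\|\nabla U\|_{H^m}^2+2\beta\|\bar u\|_{H^m}^2\le0.
\]
\end{remark}

\subsection{Large-time behavior}
We state the Fourier splitting argument in a form that covers both models.

\begin{lemma}\label{split}
Suppose that $\|U(t)\|_{-s}\ls M$ for all $t\ge0$. Let $Y\approx\|U\|_m^2$ be a $C^1$ function of $t$ with $Y(0)\ls M^2$ and
\[
Y'+c\int\min(1,|\xi|^2)|\xi|^{2m}|\hat U|^2\,d\xi\le0.
\]
Then $\|U(t)\|_l\ls M(1+t)^{-(l+s)/2}$ for $-s\le l\le m$.
\end{lemma}

\begin{proof}
For $0<r\le1$, keeping only the frequencies $|\xi|\ge r$ shows that the integral is at least
\[
r^2\big(\|U\|_m^2-r^{2(m+s)}\|U\|_{-s}^2\big).
\]
Thus $Y'+c_1r^2Y\le Cr^{2p}M^2$ for some $c_1>0$, where $p:=m+s+1$. Put $A:=p/c_1$ and choose $r^2=A/(A+t)$. Then $\big((A+t)^pY\big)'\le CA^pM^2$, and so $Y\ls M^2(1+t)^{-(m+s)}$. This is the case $l=m$. The other cases follow by interpolation with $\|U\|_{-s}$.
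\end{proof}

\begin{theorem}\label{decP}
The solution given by Theorem \ref{exP} satisfies \eqref{decay}.
\end{theorem}

\begin{proof}
By \eqref{YP} with $\sigma=-s$ and $\sigma=m$, Lemma \ref{split} applies with $Y=Y_m$ and $M=\|U_0\|_{\dot H^{-s}\cap H^m}$.
\end{proof}

Theorems \ref{exP} and \ref{decP} together prove Theorem \ref{mainP}.

\section{Cauchy problem for the Toner--Tu model}\label{sec4}

\subsection{Global existence}

\begin{theorem}\label{exT}
Under the hypotheses of Theorem \ref{main}, the system \eqref{T} has a unique solution $U\in C([0,\infty);H^m)$, and
\[
\|U(t)\|_{H^m}^2+\int_0^t\big(\|\nabla u\|_{H^m}^2+\|\bar u\|_{H^m}^2+\|\nabla\eta\|_{H^{m-1}}^2\big)\,d\tau\le C\|U_0\|_{H^m}^2.
\]
\end{theorem}

The density no longer diffuses, and we recover its dissipation from a cross term. Write $\eta=\eta_L+\eta_H$ with $\eta_L:=J_1\eta$, and let $K$ be the Fourier multiplier with symbol $i\xi/\max(1,|\xi|^2)$. Then
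\[
P_\sigma:=\la\nabla\eta,K\eta\ra_\sigma=\int\min(1,|\xi|^2)|\xi|^{2\sigma}|\hat\eta|^2\,d\xi=\|\eta_L\|_{\sigma+1}^2+\|\eta_H\|_\sigma^2.
\]
The symbol of $K$ has length $\min(|\xi|,|\xi|^{-1})$, so for any vector field $w$,
\begin{equation}\label{K}
\|K\eta\|_\sigma\le\|\eta\|_\sigma,\qquad[K\eta]_\sigma^2\ls P_\sigma,\qquad|\la u,K\dv w\ra_\sigma|\le\|u\|_{\sigma+1}\min\big(\|w\|_\sigma,\|w\|_{\sigma+1}\big).
\end{equation}
For $0<\delta\le1/2$ we now set
\[
E_\sigma:=\|U\|_\sigma^2+2\delta\la u,K\eta\ra_\sigma\approx\|U\|_\sigma^2,\qquad D_\sigma:=[u]_\sigma^2+P_\sigma,\qquad\cD:=D_0+D_2.
\]

\begin{lemma}\label{enT}
There are $\delta,\e>0$ such that, whenever $\|U\|_{H^2}\le\e$,
\begin{equation}\label{masterT}
E_\sigma'+cD_\sigma\le C\cD E_\sigma,\qquad -s\le\sigma\le m.
\end{equation}
\end{lemma}

\begin{proof}
Put $z:=u+\delta K\eta$. By \eqref{K}, $\|z\|_\sigma^2\ls E_\sigma$ and $[z]_\sigma^2\ls D_\sigma$. We insert \eqref{T} into
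\[
\tfrac12E_\sigma'=\la u_t,z\ra_\sigma+\la\eta_t,\eta\ra_\sigma+\delta\la u,K\eta_t\ra_\sigma.
\]
The terms containing the single derivative $v_*\cdot\nabla$ cancel, since this operator is skew-symmetric and commutes with $K$. The other linear terms without a factor $\delta$ contribute at most $-[u]_\sigma^2$. Among those with a factor $\delta$, the pressure gives $-\delta\gamma P_\sigma$. By \eqref{K}, the viscous and damping terms give $O(\delta[u]_\sigma\sqrt{P_\sigma})$, and $\gamma\dv u$ gives $O(\delta[u]_\sigma^2)$. Using Young's inequality and fixing $\delta$ small, we obtain
\begin{equation}\label{lin}
\tfrac12E_\sigma'+cD_\sigma\le\la F,z\ra_\sigma+\la Q,z\ra_\sigma+\la G,\eta\ra_\sigma+\delta\la u,KG\ra_\sigma.
\end{equation}
We claim that, for $\e\le1$, each term on the right is bounded by a multiple of
\begin{equation}\label{goal}
\e D_\sigma+\sqrt{\cD E_\sigma D_\sigma}.
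\end{equation}
Taking $\e$ small and applying Young's inequality then gives \eqref{masterT}. Since $0\le\kappa\le1/2$, we have
\[
\|U\|_\kappa+\|U\|_{\kappa+1}\ls\e,\qquad[u]_\kappa+\|u\|_{\kappa+2}+\|\nabla u\|_{H^2}\ls\sqrt{\cD}.
\]

\medskip
$\bullet$ (The term $F$.) The bound \eqref{goal} follows at once from Lemma \ref{Flem}.

\medskip
$\bullet$ (The term $Q$.) Put $q:=v\cdot\nabla u=v_*\cdot\nabla u+u\cdot\nabla u$. Then
\[
Q=v_*\cdot\nabla(u\cdot\nabla u)+\sum_j\pa_j(u_jq)-q\dv u.
\]
For $\tau\in\{\kappa,\sigma\}$, Lemma \ref{tri} (ii) gives $\|u\cdot\nabla u\|_\tau\ls\e\|u\|_{\tau+1}$, and hence $\|q\|_\tau\ls\|u\|_{\tau+1}$. A second application gives $\|u_jq\|_\sigma\ls\e\|u\|_{\sigma+1}$. After an integration by parts, the first two terms of $Q$ therefore contribute $O(\e D_\sigma)$. For the last one, Lemma \ref{tri} (iii) with $f=\dv u$ and $g=q$ gives
\[
|\la q\dv u,z\ra_\sigma|\ls\|u\|_{\kappa+1}\|u\|_{\sigma+1}\|z\|_{\sigma+1}+\|u\|_{\kappa+2}\|u\|_{\sigma+1}\|z\|_\sigma\ls\e D_\sigma+\sqrt{\cD E_\sigma D_\sigma}.
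\]

\medskip
$\bullet$ (The terms with $G$.) Apply Lemma \ref{tri} (i) to $\eta_Lu$, and Lemma \ref{tri} (ii) to the pairs $(f,g)=(u,\eta_H)$, $(u,\nabla\eta_L)$, and $(\eta_L,\dv u)$. This gives
\begin{equation}\label{eu}
\|\eta u\|_\sigma+\|\dv(\eta_Lu)\|_\sigma\ls\e\sqrt{D_\sigma}.
\end{equation}
By \eqref{K}, it follows that $|\la u,KG\ra_\sigma|\ls\e D_\sigma$. Finally,
\[
\la G,\eta\ra_\sigma=\la\eta u,\nabla\eta_L\ra_\sigma-\la\dv(\eta_Lu),\eta_H\ra_\sigma-\la\dv(\eta_Hu),\eta_H\ra_\sigma.
\]
The first two terms are $O(\e D_\sigma)$ by \eqref{eu}. By Lemma \ref{tri} (iv), the third is bounded by a multiple of
\[
\sqrt{\cD}\,\|\eta_H\|_\sigma^2+\e\|u\|_{\sigma+1}\|\eta_H\|_\sigma.
\]
This has the form \eqref{goal}, because $\|\eta_H\|_\sigma^2\ls\min(E_\sigma,D_\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exT}]
Add the cases $\sigma=0$ and $\sigma=2$ of \eqref{masterT}. For $\mathcal E:=E_0+E_2\approx\|U\|_{H^2}^2$ we get $\mathcal E'+c\cD\le C\mathcal E\cD$. After decreasing $\e$, we thus have $\mathcal E'+\frac c2\cD\le0$ whenever $\|U\|_{H^2}\le\e$. If $\e_0$ is small enough compared with $\e$, this condition persists by continuity, and $\int_0^t\cD\,d\tau\le1$. Hence $Y_\sigma:=E_\sigma\exp(-C\int_0^t\cD\,d\tau)$ satisfies
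\begin{equation}\label{YT}
Y_\sigma\approx\|U\|_\sigma^2,\qquad Y_\sigma'+cD_\sigma\le0,\qquad -s\le\sigma\le m.
\end{equation}
The case $\sigma=-s$ shows that the solutions of \eqref{Fr} are global. Since $\|\nabla\eta\|_{H^{m-1}}^2\ls P_0+P_m$, integrating the cases $\sigma=0,\dots,m$ gives the stated estimate. Lemma \ref{limit} completes the proof.
\end{proof}

\subsection{Large-time behavior}
No further energy estimate is needed.

\begin{theorem}\label{decT}
The solution given by Theorem \ref{exT} satisfies \eqref{decay}.
\end{theorem}

\begin{proof}
By definition, $D_m\ge\int\min(1,|\xi|^2)|\xi|^{2m}|\hat U|^2\,d\xi$. By \eqref{YT} with $\sigma=-s$ and $\sigma=m$, Lemma \ref{split} applies with $Y=Y_m$ and $M=\|U_0\|_{\dot H^{-s}\cap H^m}$.
\end{proof}

Theorems \ref{exT} and \ref{decT} together prove Theorem \ref{main}.

\begin{remark}\label{unif}
For both models, the rates in \eqref{decay} hold with $\e_0$ independent of $s$ if the constant may depend on the datum. Since the constants in Lemma \ref{tri} are locally bounded, one $\e_0$ serves for all $s\in[0,1/2]$. Take this $\e_0$ and let $1/2<s<d/2$. Then $U_0\in\dot H^{-1/2}$, so $\|U(t)\|_{H^m}\to0$, and the smallness condition for the exponent $s$ is met at some time $t_0$. The semigroup $e^{t\mathcal A}$ is a contraction on $\dot H^{-s}$, and $N(U)$ is bounded in $L^1\cap H^1\subset\dot H^{-s}$. By Duhamel's formula, $U$ is bounded in $\dot H^{-s}$ on $[0,t_0]$. It remains to apply Theorem \ref{main} or \ref{mainP} from time $t_0$.
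\end{remark}

\end{document}
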